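\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\diam}{diam}

\title[Near-Maximizers of Gaussian Processes: A Short Proof]{A Short Proof of the Sharp Bounds for Near-Maximizers of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
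Let $G$ be a continuous centered Gaussian process on a compact metric space $T$, and let $A_\eps$ consist of the points where $f+\sigma G$ falls short of its maximum by at most $\eps$. Ota recently showed that the mean squared canonical diameter of $A_\eps$ is at most $8\eps\E\sup_TG/\sigma$, and proved companion bounds with constants $4$ and $2$ for the distance to a maximizer and for the increments of an independent copy of $G$. We give a short proof of this theorem, with the same hypotheses and constants. It consists of an elementary area inequality for two continuous functions and one rotation of two independent copies of $G$. The argument works directly on $T$ and uses no derivatives, convex duality, smoothing, or finite-dimensional approximation. It also shows that $\E\sup_TG$ can be replaced by the average of $\E\max_{A_s}G$ over $0\le s\le\eps$.
\end{abstract}
\maketitle

\section{Introduction}
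\label{sec:intro}

Adding a Gaussian process to a continuous function typically makes its maximizer unique~\cite{KP90}. Ota~\cite{Ota26} found a sharp quantitative version of this principle: the points that come within $\eps$ of the maximum form a set whose mean squared diameter is at most a multiple of $\eps$, whatever the function. This note derives that result from a comparison of two areas in the plane and the rotation invariance of Gaussian measures.

\subsection{Main result}
\label{sec:mainresult}

Let $T$ be a nonempty compact metric space. Give the space $C(T)$ of continuous real functions the uniform norm $\norm\cdot$, and let $G$ be a Borel random element of $C(T)$ with centered Gaussian finite-dimensional distributions. We use the standard fact that $\E\norm G<\infty$~\cite[Section 2.1]{AT07}. Fix $f\in C(T)$ and $\sigma>0$, and for $\eps\ge0$ put
\[
 X=f+\sigma G,\qquad A_\eps=\{t\in T:\max_TX-X(t)\le\eps\}.
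\]
Distances are measured in the canonical pseudometric $d(t,t')=(\E(G(t)-G(t'))^2)^{1/2}$, and $\diam_d$ is the corresponding diameter. Finally, let $\tG$ be an independent copy of $G$, and set $\Gamma_\eps=\max_{A_\eps}\tG-\max_{A_0}\tG$.

\begin{theorem}[{Ota~\cite[Theorem 1.1]{Ota26}}]\label{thm:main}
The following inequalities hold for all $\eps\ge0$:
\begin{align}
 \E\diam_d(A_\eps)^2
 &\le\min\Bigl\{\frac{8\eps}{\sigma}\E\sup_TG,\ \diam_d(T)^2\Bigr\},\label{eq:diam}\\
 \E\max_{t\in A_\eps,\,p\in A_0}d(t,p)^2
 &\le\min\Bigl\{\frac{4\eps}{\sigma}\E\sup_TG,\ \diam_d(T)^2\Bigr\},\label{eq:radius}\\
 \E\Gamma_\eps^2&\le\frac{2\eps}{\sigma}\E\sup_TG.\label{eq:increment}
\end{align}
Consequently $\diam_d(A_0)=0$ almost surely, and if $d$ is a metric, then $X$ almost surely has exactly one maximizer.
\end{theorem}

All of these assertions will follow from the single estimate
\begin{equation}
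 \E\Bigl(\max_{A_\eps}\tG-\min_{A_0}\tG\Bigr)^2
 \le\frac2\sigma\int_0^\eps\E\max_{A_s}G\,ds,
 \label{eq:master}
\end{equation}
which is Proposition~\ref{prop:master} below. Since its left-hand side involves the minimum over $A_0$, uniqueness of the maximizer needs no separate argument.

\subsection{Comparison with previous proofs}
\label{sec:comparison}

Before~\cite{Ota26}, Block et al.~\cite{BBDSW24} had bounded the tail of the distance in \eqref{eq:radius} under a lower bound on the variances; integrating their estimate loses a logarithmic factor. Buzaglo and Hazan~\cite{BH26} had obtained a bound linear in $\eps$ for linear processes on subsets of the discrete cube. Both results are compared with Theorem~\ref{thm:main} in~\cite[Section 1.2]{Ota26}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It replaces $T$ by a finite net, smooths the maximum by a log-sum-exp function plus a quadratic, and passes to the convex conjugate. The implicit function theorem then shows that the support points of the approximate subdifferentials are differentiable. Two Gaussian integrations by parts give an exact identity in this smooth setting, after which the smoothing and the discretization are removed in turn; see~\cite[Section 2 and Appendices A--C]{Ota26}.

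We keep two ideas from that proof: measuring $A_\eps$ by the increments of an independent copy, and integrating over the tolerance. The rest is replaced. A formula in the proof of~\cite[Lemma 2.2]{Ota26} can be read as saying that, in the smooth strongly convex case, the integrated support function has a directional derivative equal to half the squared increment. Our Lemma~\ref{lem:area} is a one-sided, finite-difference counterpart of that formula. It holds for arbitrary continuous functions, so nothing has to be regularized, and it can be combined with a rotation through a finite angle in place of integration by parts. We do not recover the exact identity, which the theorem does not require.

Chatterjee, Dembo, and Ding~\cite{CDD13} used a rotation of independent copies to study level sets of Gaussian fields. As observed in~\cite[Section 1.2]{Ota26}, their argument bounds the first moment of $\Gamma_\eps$ but appears not to reach the second. That argument compares the maximum of the process before and after the rotation. We obtain the second moment by comparing instead the functional $\Psi_\eta$ defined in \eqref{eq:defs}.

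\subsection{Organization}
\label{sec:organization}

Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:drift} comments on optimality and deduces the drift-dependent bounds of~\cite{Ota26} from \eqref{eq:master}. The routine checks of measurability are in Appendix~\ref{app:measurability}.

\section{Proof of the main theorem}
\label{sec:proof}

For $x,y\in C(T)$, $s\ge0$, and $\eta>0$, define
\begin{equation}
 \begin{aligned}
 A_s(x)&=\{t\in T:\max_Tx-x(t)\le s\},&\qquad
 m_s(x,y)&=\max_{A_s(x)}y,\\
 \Lambda_s(x,y)&=\max_{A_s(x)}y-\min_{A_0(x)}y,&
 \Psi_\eta(x,y)&=\int_0^\eta m_s(x,y)\,ds.
 \end{aligned}
 \label{eq:defs}
\end{equation}
The sets $A_s(x)$ are nonempty, compact, and nondecreasing in $s$, and $A_s=A_s(X)$. We have $\Lambda_s\ge0$ and $\abs{\Psi_\eta(x,y)}\le\eta\norm y$. As an integral of maxima, $\Psi_\eta(x,\cdot)$ is subadditive and positively homogeneous. We write $u_+=\max\{u,0\}$.

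The plan is to estimate one change in $\Psi_\eta$ from both sides. Adding $y$ to the first argument of $\Psi_\eta(\cdot,y)$ raises it by at least half a squared increment of $y$. When the addition comes from a small rotation of $(G,\tG)$, invariance of the law forces the mean gain to be small.

The Gaussian part of the argument uses familiar devices. Rotating a pair of independent copies goes back at least to the Maurey--Pisier argument~\cite{Pis86}, and cancelling two terms of equal law across a small move is the principle of Stein's exchangeable pairs~\cite{Ste86}. The half-angle identity \eqref{eq:halfangle} is the one that factors a plane rotation into three shears~\cite{Pae86}.

\subsection{An area inequality}
\label{sec:area}

The first lemma converts increments into distances. It is the symmetrization argument of~\cite[Lemma 2.1 and Remark C.1]{Ota26}, written for $\Lambda_\eps$.

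\begin{lemma}\label{lem:distance}
For each fixed $x\in C(T)$ and $\eps\ge0$,
\[
 \diam_d(A_\eps(x))^2\le4\E\Lambda_\eps(x,\tG)^2,\qquad
 \max_{t\in A_\eps(x),\,p\in A_0(x)}d(t,p)^2\le2\E\Lambda_\eps(x,\tG)^2.
\]
\end{lemma}

\begin{proof}
For $t,t'\in A_\eps(x)$ and $p\in A_0(x)$, the definition of $\Lambda_\eps$ gives
\[
 \abs{\tG(t)-\tG(t')}\le\Lambda_\eps(x,\tG)+\Lambda_\eps(x,-\tG),\qquad
 (\tG(t)-\tG(p))_+\le\Lambda_\eps(x,\tG).
\]
Square and take expectations. Since $-\tG$ has the law of $\tG$, the first inequality yields $d(t,t')^2\le4\E\Lambda_\eps(x,\tG)^2$, and the left-hand side of the second has mean square $d(t,p)^2/2$.
\end{proof}

The second lemma is deterministic and is the main step.

\begin{lemma}\label{lem:area}
Let $\eta>0$ and $x,x'\in C(T)$, and put $y=x-x'$. Then
\begin{equation}
 \Psi_\eta(x,y)-\Psi_\eta(x',y)
 \ge\frac12\Bigl(\max_{A_\eta(x')}y-\min_{A_0(x)}y\Bigr)_+^2.
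 \label{eq:area}
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\min_{A_0(x)}y$ and $c=\max_{A_\eta(x')}y$, and let $g=\max_Tx-x$ and $g'=\max_Tx'-x'$ be the two gap functions. Evaluating $x'$ at a point of $A_0(x)$ where $y=b$ shows that $\max_Tx'\ge\max_Tx-b$. Hence
\begin{equation}
 0\le g(t)\le g'(t)-(y(t)-b)\qquad(t\in T).
 \label{eq:gap}
\end{equation}
For $r\in\R$, let $\ell(r)$ be the length of $\{s\in[0,\eta]:m_s(x,y)\ge r\}$, and define $\ell'(r)$ in the same way from $x'$. Since $u-v=\int_\R(\1_{\{u\ge r\}}-\1_{\{v\ge r\}})\,dr$ for real $u$ and $v$, Fubini's theorem gives
\[
 \Psi_\eta(x,y)-\Psi_\eta(x',y)=\int_\R\bigl(\ell(r)-\ell'(r)\bigr)\,dr.
\]
If $r\le b$, then $\ell(r)=\eta$, and if $r>c$, then $\ell'(r)=0$. In both cases the integrand is nonnegative. If $b<r\le c$, let $t$ minimize $g'$ over the compact set $\{y\ge r\}$. This set meets $A_\eta(x')$, so $g'(t)\le\eta$. Moreover, $m_s(x',y)\ge r$ holds exactly when $s\ge g'(t)$, while $m_s(x,y)\ge r$ holds whenever $s\ge g(t)$. By \eqref{eq:gap},
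\[
 \ell(r)\ge\eta-g(t)\ge\eta-g'(t)+(r-b)=\ell'(r)+(r-b).
\]
Integrating $r-b$ over $b<r\le c$ gives $(c-b)_+^2/2$.
\end{proof}

Geometrically, consider the regions above height $b$ and under the graphs of $s\mapsto m_s(x',y)$ and $s\mapsto m_s(x,y)$ on $[0,\eta]$. The area-preserving shear $(s,r)\mapsto(s-(r-b),r)$ carries the first into the second, and leaves uncovered a right triangle whose legs both have length $(c-b)_+$.

\subsection{Rotation of two independent copies}
\label{sec:rotation}

\begin{proposition}\label{prop:master}
Let $w(s)=\E\max_{A_s}G$. For all $\eps\ge0$,
\[
 \E\Lambda_\eps(X,\tG)^2\le\frac2\sigma\int_0^\eps w(s)\,ds.
\]
\end{proposition}

\begin{proof}
\emph{Step 1 (Rotation).} Fix $\eta>\eps$ and write $\Psi=\Psi_\eta$. For $0<\theta<\pi/2$, put
\[
 G'=G\cos\theta-\tG\sin\theta,\qquad
 \tG'=G\sin\theta+\tG\cos\theta,\qquad X'=f+\sigma G'.
\]
The centered Gaussian pairs $(G',\tG')$ and $(G,\tG)$ have the same covariances, hence the same law. Let $a=(1-\cos\theta)/\sin\theta=\tan(\theta/2)$. The definition of $G'$ and the inverse relation $G=G'\cos\theta+\tG'\sin\theta$ give
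\begin{equation}
 Y:=\frac{G-G'}{\sin\theta}=\tG+aG=\tG'-aG'.
 \label{eq:halfangle}
\end{equation}
Apply subadditivity to $Y=\tG+aG$ and to $\tG'=Y+aG'$:
\[
 \Psi(X,Y)\le\Psi(X,\tG)+a\Psi(X,G),\qquad
 \Psi(X',Y)\ge\Psi(X',\tG')-a\Psi(X',G').
\]
All terms are integrable because $\E\norm G<\infty$. The variables $\Psi(X,\tG)$ and $\Psi(X',\tG')$ have the same law, and so do $\Psi(X,G)$ and $\Psi(X',G')$. Subtracting and taking expectations, we get
\begin{equation}
 \E\bigl[\Psi(X,Y)-\Psi(X',Y)\bigr]\le2a\,\E\Psi(X,G)=2a\int_0^\eta w(s)\,ds.
 \label{eq:upper}
\end{equation}

\emph{Step 2 (Area).} We have $X-X'=hY$ with $h=\sigma\sin\theta>0$. Lemma~\ref{lem:area} and homogeneity give, for every pair of paths,
\[
 \Psi(X,Y)-\Psi(X',Y)\ge\frac h2Q_\theta^2,\qquad
 Q_\theta:=\Bigl(\max_{A_\eta(X')}Y-\min_{A_0(X)}Y\Bigr)_+.
\]
Together with \eqref{eq:upper}, this yields
\begin{equation}
 \E Q_\theta^2\le\frac{4a}{h}\int_0^\eta w(s)\,ds
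 =\frac{2}{\sigma\cos^2(\theta/2)}\int_0^\eta w(s)\,ds.
 \label{eq:finiteangle}
\end{equation}

\emph{Step 3 (Small angles).} Let $\theta\downarrow0$ along a sequence. For every pair of paths, we eventually have $2\norm{X-X'}\le\eta-\eps$. Then $A_\eps(X)\subset A_\eta(X')$, and so
\[
 Q_\theta\ge\Lambda_\eps(X,Y)\ge\Lambda_\eps(X,\tG)-2a\norm G.
\]
Since $a\to0$, it follows that $\liminf Q_\theta\ge\Lambda_\eps(X,\tG)\ge0$. Fatou's lemma and \eqref{eq:finiteangle} give $\E\Lambda_\eps(X,\tG)^2\le(2/\sigma)\int_0^\eta w(s)\,ds$. As $w$ is bounded, we may let $\eta\downarrow\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L=\E\Lambda_\eps(X,\tG)^2$. Because $X$ and $\tG$ are independent, we can integrate Lemma~\ref{lem:distance} against the law of $X$. Using also $0\le\Gamma_\eps\le\Lambda_\eps(X,\tG)$, we obtain
\begin{equation}
 \E\diam_d(A_\eps)^2\le4L,\qquad
 \E\max_{t\in A_\eps,\,p\in A_0}d(t,p)^2\le2L,\qquad
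 \E\Gamma_\eps^2\le L.
 \label{eq:three}
\end{equation}
Since $w(s)\le\E\sup_TG$, Proposition~\ref{prop:master} gives $L\le(2\eps/\sigma)\E\sup_TG$. The bounds by $\diam_d(T)^2$ hold for every path, so \eqref{eq:diam}--\eqref{eq:increment} are proved. The last assertion is \eqref{eq:diam} at $\eps=0$.
\end{proof}

\section{Optimality and dependence on the drift}
\label{sec:drift}

The constants in Theorem~\ref{thm:main} are best possible by~\cite[Proposition 3.1]{Ota26}, which we do not reprove. The factor $1/2$ in Lemma~\ref{lem:area} is also attained. Take $T=[0,1]$, $x=0$, and $x'(t)=-ct$ with $0<c\le\eta$. Then $m_s(x,y)=c$ and $m_s(x',y)=\min\{s,c\}$, so both sides of \eqref{eq:area} equal $c^2/2$.

The function $w$ in Proposition~\ref{prop:master} depends on the drift, and other estimates of it lead to other bounds. In view of \eqref{eq:three}, the next corollary contains all the inequalities of~\cite[Proposition 3.3]{Ota26}.

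\begin{corollary}\label{cor:drift}
For $\lambda>0$, let $\Delta(\lambda)=\E\max_T(X+\lambda\sigma G)-\E\max_TX$. Then, for all $\eps\ge0$,
\[
 \E\Lambda_\eps(X,\tG)^2\le\frac{2\eps\Delta(\lambda)+\eps^2}{\lambda\sigma^2}.
\]
Furthermore, $\limsup_{\eps\downarrow0}\eps^{-1}\E\Lambda_\eps(X,\tG)^2\le(2/\sigma)\E\max_{A_0}G$.
\end{corollary}

\begin{proof}
Each $t\in A_s$ satisfies $\max_TX-s+\lambda\sigma G(t)\le\max_T(X+\lambda\sigma G)$. Hence $w(s)\le(\Delta(\lambda)+s)/(\lambda\sigma)$, and the first claim follows from Proposition~\ref{prop:master}. As $s\downarrow0$, the compact sets $A_s$ decrease to $A_0$, so $\max_{A_s}G\downarrow\max_{A_0}G$. By dominated convergence $w(s)\to w(0)$, which gives the second claim.
\end{proof}

\appendix

\section{Measurability}
\label{app:measurability}

The space $C(T)$ is separable and its Borel $\sigma$-field is generated by the evaluations. Thus the pairs of processes used above are Borel random elements of $C(T)^2$, and their laws are determined by their finite-dimensional distributions.

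Suppose that $(s_n,x_n,y_n)\to(s,x,y)$ in $[0,\infty)\times C(T)^2$, and choose $t_n\in A_{s_n}(x_n)$ with $y_n(t_n)=m_{s_n}(x_n,y_n)$. Every subsequence has a further subsequence along which $t_n$ converges to some $t$. Then $t\in A_s(x)$ and $y_n(t_n)\to y(t)\le m_s(x,y)$. Therefore $(s,x,y)\mapsto m_s(x,y)$ is upper semicontinuous, hence Borel. This covers $\Gamma_\eps$, $\Lambda_\eps$, and $Q_\theta$, because $\min_{A_0(x)}y=-m_0(x,-y)$. It covers $\Psi_\eta$ and $w$ by Fubini's theorem.

Finally, if $t_n\to t$, then the centered normal variables $G(t_n)-G(t)$ converge to zero pointwise, so their variances converge to zero. By the triangle inequality, $d$ is continuous on $T^2$. The subsequence argument above, applied to pairs of points, now shows that $x\mapsto\max\{d(t,t'):t\in A_s(x),\,t'\in A_{s'}(x)\}$ is upper semicontinuous for all $s,s'\ge0$. This covers the random variables in \eqref{eq:diam} and \eqref{eq:radius}.

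\end{document}
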